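\documentclass[12pt,a4paper,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}\newcommand{\T}{\mathbb{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\BC}{\mathbf{BC}}\newcommand{\CM}{\mathbf{CM}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cJ}{\mathcal{J}}
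\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\Yo}{\mathrm{Yo}}\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\cass}{\mathrm{cass}}\newcommand{\strg}{\mathrm{strg}}
\newcommand{\Fix}{\mathrm{Fix}}\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\supp}{\mathrm{supp}}\newcommand{\topo}{\mathrm{top}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\odd}{\mathrm{odd}}

\title{Coarse cone quotients for non-free actions and non-exact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a countable group $G$ act on a compact metric space $X$ with a non-atomic strongly ergodic measure. We show that the coarse assembly map for the cone quotient $\cO^\infty(X)//G$ is not surjective in two cases. In the first, the action is free and the Baum--Connes assembly map with coefficients for $G$ is rationally injective. In the second, $G$ is exact and the action is amenable near its fixed points. No Lipschitz or dimension condition is needed. This extends theorems of U.~Bunke and of C.~Kitsios, T.~Schick and F.~Vigolo. It confirms the conjecture of Roe and Dru\c{t}u--Nowak for rotation groups of $S^2$ with a spectral gap and for the action of $SL_2(\Z)$ on the torus.
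\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The warped cone of J.~Roe \cite{Roe05} encodes the dynamics of a group action in large-scale geometry. U.~Bunke \cite{Bun25} gave a functorial version of this construction in the category $\BC$ of bornological coarse spaces \cite{BE20a}.

Throughout, $G$ is a countable group acting by homeomorphisms on a compact metric space $(X,d)$. The cone quotient $\cO^\infty(X)//G$ is the set $\Z\times X$, in which a subset is bounded if it meets finitely many levels $\{n\}\times X$. Its coarse structure is generated by the graph of the shift $t(n,x):=(n+1,x)$, the graphs of the elements of $G$, and the sets
\[
\{((n,x'),(n,x))\mid d(x',x)\le r_n\}
\]
for all sequences $(r_n)_{n\in\Z}$ in $[0,\infty)$ with $r_n\to0$ as $n\to+\infty$. We call such sequences \emph{rates}. If the shift is omitted, we get the quotient $\Sq(X)//G$ of the squeezing space.

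Let $\Yo:\BC\to\CM$ be the universal coarse homology theory, and let $\mu$ be the motivic coarse assembly map of \cite{BE20b}, \cite[Def.~7.1]{Bun25}. The motives on which $\mu$ is an equivalence form a localizing subcategory $\CM_{\cass}$. Applying coarse $K$-homology $K\cX$, we get for every $Y$ in $\BC$ homomorphisms
\[
\mu_Y:\pi_{*+1}K\cX(\cO^{\infty,\strg}\bP(Y))\to\pi_*K\cX(Y)\ .
\]
They are bijective if $\Yo(Y)$ belongs to $\CM_{\cass}$.

By \cite[Thm.~1.3]{Bun25}, the motive $\Yo(\cO^\infty(X)//G)$ lies outside $\CM_{\cass}$ if the action is free and Lipschitz, $X$ has finite Assouad--Nagata dimension, $G$ is finitely generated of finite asymptotic dimension, and there is a non-atomic invariant probability measure with full support and a spectral gap. The model for this result is \cite[Thm.~C]{KSV25}. It says that the classical coarse assembly map of the warped cone is not surjective for free, strongly ergodic, smooth actions of groups with property~A, that is, of exact groups. We remove the Lipschitz and dimension conditions, and we go beyond both freeness and property~A.

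A quasi-invariant probability measure $\nu$ is \emph{strongly ergodic} if every sequence of Borel sets with $\nu(gD_k\triangle D_k)\to0$ for all $g$ satisfies $\nu(D_k)(1-\nu(D_k))\to0$. An ergodic invariant measure with a spectral gap has this property. We say that $G$ satisfies the \emph{rational strong Novikov conjecture with coefficients} if the Baum--Connes assembly map $K_*^{\topo}(G;A)\to K_*(A\rtimes_rG)$ is rationally injective for every separable $G$-$C^*$-algebra $A$.

\begin{theorem}\label{main}
Assume:
\begin{enumerate}
\item\label{meas} $X$ carries a non-atomic Borel probability measure $\nu$ which is quasi-invariant and strongly ergodic under some subgroup of $G$.
\item\label{alt} One of the following holds:
\begin{enumerate}
\item The action is free, and $G$ satisfies the rational strong Novikov conjecture with coefficients.
\item The action is amenable near its fixed points (see Definition~\ref{amen}), and $G$ is exact.
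\end{enumerate}
\end{enumerate}
Then the cokernel of
\[
\mu_{\cO^\infty(X)//G}:\pi_2K\cX(\cO^{\infty,\strg}\bP(\cO^\infty(X)//G))\to\pi_1K\cX(\cO^\infty(X)//G)
\]
contains an element of infinite order. In particular, $\Yo(\cO^\infty(X)//G)\notin\CM_{\cass}$.
\end{theorem}

Free actions of exact groups satisfy both alternatives. The theorem contains \cite[Thm.~1.3]{Bun25}; see Remark~\ref{contains}. The following consequence for Roe's warped cone $\cO_GX$ contains \cite[Thm.~C]{KSV25}.

\begin{kor}\label{classical}
Assume in addition that $X$ is a compact connected Riemannian manifold, and that $G$ is finitely generated and acts by Lipschitz maps. Then the classical coarse assembly map $\mu_c:KX_1(\cO_GX)\to K_1(C^*(\cO_GX))$ is not surjective.
\end{kor}

Roe and Dru\c{t}u--Nowak conjectured that $\mu_c$ fails to be surjective for every smooth measure-preserving action with a spectral gap; see \cite{DN19} and \cite[Conj.~A]{KSV25}. To our knowledge, the conjecture was open for the first two of the following actions.

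\begin{ex}\label{nonfree}
Alternative (b) applies in the following cases, by Section~\ref{s:amen} and the exactness of linear groups \cite{GHW05} and of hyperbolic groups.
\begin{enumerate}
\item $G$ is a subgroup of $SO(3)$ acting on $S^2$ with a spectral gap, for instance a non-abelian free group of rotations with algebraic entries \cite{BG08}. Here every element has fixed points.
\item $G$ is a non-amenable subgroup of $SL_2(\Z)$ acting on $\T^2$. The spectral gap follows from the amenability of the stabilizers of $G$ on $\Z^2\setminus\{0\}$. Here the whole group fixes a point. For $G=SL_2(\Z)$ the warped cone does not even admit a fibred coarse embedding into Hilbert space \cite{SW21}.
\item $G$ is torsion-free hyperbolic, all stabilizers are cyclic, and the action is essentially free for a non-atomic strongly ergodic measure.
\end{enumerate}
\end{ex}

\begin{ex}
The condition on $G$ in alternative (a) holds for all groups which embed coarsely into Hilbert space \cite{STY02}, and for all lacunary hyperbolic groups \cite{AF26}. Both classes contain non-exact groups, and the second contains groups with isometrically embedded expanders \cite{Osa20}, \cite{AF26}.

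Every non-amenable $G$ has a free action satisfying Assumption~\ref{meas}. Indeed, by \cite{ST16} the Bernoulli shift has a measurable factor carried by a free closed subshift of $\{0,1\}^G$, and factors inherit the spectral gap.
\end{ex}

\begin{rem}
Essential freeness cannot replace Assumption~\ref{alt}. Let $G$ be free of rank two, and let $X=[0,1]^G$ carry the product Lebesgue measure. The action is essentially free and has a spectral gap. But
\[
(\theta,n,x)\mapsto\Big(n,\big(1-\tfrac{\theta}{\max(n,1)}\big)x\Big)\ ,\qquad 0\le\theta\le\max(n,1)\ ,
\]
is a coarse homotopy which contracts $\cO^\infty(X)//G$ onto $\Z\times\{0\}$. The motive is therefore $\Sigma\Yo(*)$, which belongs to $\CM_{\cass}$.

We do not settle the conjecture of Roe and Dru\c{t}u--Nowak in full. We make no claim about $SL_k(\Z)$ acting on $\T^k$ for $k\ge3$. Nor do we treat groups violating the rational strong Novikov conjecture, which exist according to \cite{OAI26}.
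\end{rem}

Our class is the alternating Dru\c{t}u--Nowak class of \cite{KSV25}, and we pass from the squeezing space to the cone as in \cite{KSV25} and \cite{Bun25}. The underlying projection comes from \cite{DN19}, \cite{Saw17}, \cite{LVZ23b}. The difference lies in the proof that the class is not in the image of the assembly map. Earlier proofs for warped cones use a covering, a transfer and an $L^2$-index theorem. The covering needs freeness and the transfer needs property~A. We use none of the three.

Instead, a class in the image of the assembly map must vanish in the cone over some Rips complex. We divide the Roe algebra of this cone by the operators supported near the fixed points, and identify the result with a completed crossed product. The Dru\c{t}u--Nowak projection lies in an ideal which is separated from the fixed points by a collar. The quotient by this ideal consists of the collar, which is amenable, and the cone at infinity, which is proper. Injectivity of the Baum--Connes map then shows that the class survives.

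Playing injectivity at infinity against a ghost projection is an idea of Higson--Lafforgue--Skandalis \cite{HLS02}, developed further in \cite{FW14}, \cite{BCL20}. Roe algebras of warped spaces were related to crossed products in \cite{Win21}, \cite{dLVW23}. What we add is the collar, and the crossed product structure on the cone over a Rips complex without bounded geometry.

Section~\ref{s:amen} introduces amenability near the fixed points and verifies it in the examples. Section~\ref{s:image} describes the image of the coarse assembly map, and Section~\ref{s:cross} collects what we need about crossed products. Section~\ref{s:cone} analyses the cone over the Rips complex. In Section~\ref{s:proof} we prove the theorem and its corollary, postponing the construction of the projection to Section~\ref{s:proj}.

\section{Amenability near the fixed points}\label{s:amen}

We equip the set $\Prob(G)$ of probability measures on $G$ with the $\ell^1$-metric and the left translation action. Let $\nu$ be a Borel probability measure on $X$.

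\begin{ddd}\label{amen}
The action is \emph{amenable near its fixed points} (with respect to $\nu$) if for every finite subset $F\ni e$ of $G$ and every $\epsilon>0$ there exist
\begin{enumerate}
\item a closed subset $Q$ of $X$ with $\nu(FQ)=0$ which contains $\Fix(g)$ for all $g$ in $F\setminus\{e\}$,
\item an open neighbourhood $O$ of $FQ$,
\item a continuous map $m:X\setminus Q\to\Prob(G)$,
\end{enumerate}
such that $\|m(gx)-gm(x)\|_1<\epsilon$ whenever $g\in F$, $x\in O$ and $x,gx\notin Q$.
\end{ddd}

For a free action one can take $Q=O=\emptyset$. The map $m$ need not extend over $Q$, and this leaves room for non-amenable stabilizers.

Let $X_{\mathrm{sing}}$ denote the set of points with non-trivial stabilizer.

\begin{prop}\label{labels}
We assume:
\begin{enumerate}
\item $\nu(X_{\mathrm{sing}})=0$.
\item There is an equivariant map $\ell:X_{\mathrm{sing}}\to I$ to a $G$-set with amenable stabilizers which is locally constant on $\Fix(g)$ for every $g\ne e$.
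\end{enumerate}
Then the action is amenable near its fixed points.
\end{prop}

\begin{proof}
Set $Q:=\bigcup_{g\in F\setminus\{e\}}\Fix(g)$. Then $F^2Q$ is a finite union of fixed point sets of non-trivial elements. Hence $\ell$ is locally constant on this compact set and has a finite image $I_0$ there.

On an orbit $G/H$ in $I$ choose a section $\tau:G/H\to G$. Let $m_0(i)$ be the uniform measure on $\tau(i)\Theta$, where $\Theta$ is a F{\o}lner set for the finitely many elements $\tau(gi)^{-1}g\tau(i)$ of $H$ with $g\in F$ and $i\in I_0\cap G/H$. In this way we achieve $\|m_0(gi)-gm_0(i)\|_1<\epsilon$ for all $g\in F$ and $i\in I_0$.

On $F^2Q$ the map $m_0\circ\ell$ takes values in a finite-dimensional simplex, so it has a continuous extension $m$ to $X$. Let $O$ be the set of $x$ with $\|m(gx)-gm(x)\|_1<\epsilon$ for all $g$ in $F$. It is open and contains $FQ$.
\end{proof}

\begin{ex}
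If $\nu$ is non-atomic, every $g\ne e$ has finitely many fixed points, and the stabilizers are amenable, then we can take $\ell$ to be the identity. This covers subgroups of $SO(3)$ acting on $S^2$.

If $G$ is torsion-free hyperbolic and the stabilizers are cyclic, we let $\ell(x)$ be the unique maximal cyclic subgroup containing the stabilizer of $x$. Then $\ell$ is constant on each $\Fix(g)$. Maximal cyclic subgroups are their own normalizers, so the second assumption holds.
\end{ex}

\begin{prop}\label{torus}
The action of any subgroup $G$ of $SL_2(\Z)$ on $\T^2$ is amenable near its fixed points with respect to Lebesgue measure.
\end{prop}

\begin{proof}
For $g\ne e$ the set $\Fix(g)$ is a proper closed subgroup of $\T^2$. So it is either a finite set of torsion points or a finite union of translates of a circle subgroup by torsion points. Two distinct circles of this kind meet in finitely many torsion points.

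Set $Q_1:=\bigcup_{g\in F\setminus\{e\}}\Fix(g)$, and let $\cC$ be the finite set of circles in $F^2Q_1$. Choose $k\ge1$ such that the finite $G$-invariant set $Q_0:=\{x\mid kx=0\}$ contains the isolated points of $F^2Q_1$ and all intersections of distinct circles in $\cC$. Set $Q:=Q_0\cup Q_1$.

Let $D$ be a union of disjoint closed discs centred at the points of $Q_0$, so small that the circles in $\cC$ meet them only in diameters. On the closed subset $(D\cup\bigcup\cC)\setminus Q_0$ of $\T^2\setminus Q_0$ we define a continuous map $\ell$ to the projective line $\R P^1$. It sends a point of a punctured disc to its direction from the centre, and a point of a circle to the direction of that circle. Since $G$ acts linearly, there is an open neighbourhood $D'$ of $Q_0$ such that
\[
\ell(gx)=g\ell(x)\qquad\text{for } g\in F,\ x\in(D'\cup FQ)\setminus Q_0\ .
\]

The action of $G$ on $\R P^1$ is amenable, because $G$ is discrete in $SL_2(\R)$ and $\R P^1$ is the quotient of $SL_2(\R)$ by a solvable subgroup. Hence there is a continuous map $m_0$ from $\R P^1$ to a finite-dimensional simplex in $\Prob(G)$ with $\|m_0(gl)-gm_0(l)\|_1<\epsilon$ for all $g\in F$ and $l\in\R P^1$. Extend $m_0\circ\ell$ to a continuous map $m$ on $\T^2\setminus Q_0$. Let $O$ consist of $Q_0$ and the points $x\notin Q_0$ with $\|m(gx)-gm(x)\|_1<\epsilon$ for all $g$ in $F$. Then $O$ contains $D'$ and $FQ$, and it is open.
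\end{proof}

\section{The image of the coarse assembly map}\label{s:image}

Let $W$ be in $\BC$. The support of a bounded operator $T$ on $\ell^2(W\times\N)$ is the set of pairs $(w',w)$ in $W\times W$ at which $T$ has a non-zero matrix block. We call $T$ \emph{admissible} if
\begin{enumerate}
\item its support is a coarse entourage, and
\item $T=1_LT1_L$ for a subset $L$ of $W\times\N$ with finitely many points over every bounded subset of $W$.
\end{enumerate}
Let $C(W)$ be the norm closure of the $*$-algebra of admissible operators. For a big family $\mathcal{Z}$ on $W$, the admissible operators supported over members of $\mathcal{Z}$ are dense in a closed ideal $C(\mathcal{Z})$.

The spectrum $K\cX(W)$ is the $K$-theory of the $C^*$-category of locally finite $W$-controlled Hilbert spaces determined on points \cite{BE20a}. Every object is unitarily isomorphic to some $\ell^2(L)$, whose endomorphism algebra is $1_LC(W)1_L$. By Morita invariance and continuity of $K$-theory we get
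\[
\pi_*K\cX(W)\cong K_*(C(W))\ ,
\]
naturally for injective morphisms. We will use the following standard estimate.

\begin{lem}\label{comm}
Let $f$ be a bounded real function on $W$ with $|f(w')-f(w)|\le\epsilon$ on the support of a bounded operator $T$. Then $\|[f,T]\|\le3\epsilon\|T\|$.
\end{lem}

\begin{proof}
We can assume $\epsilon>0$. Set $f_0:=\epsilon\lfloor f/\epsilon\rfloor$. Then $\|[f-f_0,T]\|\le\epsilon\|T\|$. The operator $T$ is tridiagonal with respect to the eigenspaces of $f_0$. Hence $[f_0,T]=\epsilon(T_+-T_-)$, where the two off-diagonal parts $T_\pm$ have norm at most $\|T\|$.
\end{proof}

Let $Y$ be in $\BC$, and let $U$ be a symmetric coarse entourage containing the diagonal. We write $Y_U$ for $Y$ with the coarse structure generated by $U$. The Rips complex $P:=P_U(Y)$ carries the spherical path metric $d_P$. We regard its points as unit vectors $\xi$ in $\ell^2(Y)$ with non-negative entries and finite $U$-bounded support, so that
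\begin{equation}\label{sph}
\|\xi'-\xi\|_2\le d_P(\xi',\xi)\ .
\end{equation}
The inclusion of the vertices $Y_U\to P$ is a coarse equivalence \cite[Sec.~5]{BE20b}.

We let $W_U:=\N\times P$ be the non-negative part of $\cO^\infty(P)$. A set of pairs $((j',\xi'),(j,\xi))$ is an entourage of $W_U$ if $|j'-j|$ and $d_P(\xi',\xi)$ are bounded on it and $d_P(\xi',\xi)\to0$ uniformly as $j\to\infty$. We consider $Y_U$ as the subspace of vertices in $\{0\}\times P$.

\begin{lem}\label{crit}
Let $z$ in $K_*(C(Y))$ be the image of a class $z_0$ in $K_*(C(Y_{U_0}))$. Then $z$ is in the image of $\mu_Y$ if and only if $z_0$ vanishes in $K_*(C(W_U))$ for some $U\supseteq U_0$.
\end{lem}

\begin{proof}
By definition, $\mu_Y$ is the colimit over $U$ of the cone boundaries
\[
\pi_{*+1}K\cX(\cO^\infty(P))\to\pi_*K\cX(P)\cong\pi_*K\cX(Y_U)\ .
\]
Such a map is the Mayer--Vietoris boundary for the decomposition of $\cO^\infty(P)$ into its non-positive part and $W_U$. The non-positive part is flasque. So the image of the boundary is the kernel of $\pi_*K\cX(Y_U)\to\pi_*K\cX(W_U)$. By $u$-continuity, any two preimages of $z$ agree after enlarging $U$.
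\end{proof}

For Corollary~\ref{classical} we do not need to identify the two assembly maps. The following inclusion suffices.

\begin{lem}\label{compare}
Let $Y$ be the vertex set of a connected graph of bounded degree. Then the image of $\mu_c:KX_*(Y)\to K_*(C^*(Y))=K_*(C(Y))$ is contained in the image of $\mu_Y$.
\end{lem}

\begin{proof}
Let $U$ be a metric entourage containing the edges. We form the classical Roe algebra $C^*(P)$ on $\ell^2(D\times\N)$ for a countable dense subset $D\supseteq Y$ of $P$. A locally compact controlled operator is a limit of admissible ones with smaller support, so $C^*(P)=C(D)$.

The localization algebra $C_L^*(P)$ is the closure of the bounded, uniformly continuous functions $a:[0,\infty)\to C^*(P)$ whose propagation is finite and tends to zero. By \cite{Yu97}, the index map $K_*(P)\to K_*(C^*(P))$ factors through the evaluation $\ev_0:C_L^*(P)\to C^*(P)$.

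For $\theta$ in $[0,1]$ define $\Psi_\theta:C^*_L(P)\to C(W_U)$ by $\Psi_\theta(a):=\bigoplus_{j\in\N}a(j+\theta)$, with the $j$-th summand placed on $\{j\}\times P$. By uniform continuity this is a homotopy of $*$-homomorphisms. We have $\Psi_0=\ev_0\oplus V\Psi_1V^*$, where the isometry $V$ shifts $j$ by one and is a multiplier of $C(W_U)$. Hence $\ev_0$ induces the zero map to $K_*(C(W_U))$, and Lemma~\ref{crit} applies.
\end{proof}

\section{Crossed products}\label{s:cross}

For a $G$-$C^*$-algebra $A$ let $\alpha_A:K_*^{\topo}(G;A)\to K_*(A\rtimes_{\max}G)$ be the maximal Baum--Connes assembly map. For non-separable $A$ the domain is defined as the colimit over the separable invariant subalgebras. The crossed products and their $K$-groups are the corresponding colimits. So the facts below, and the rational strong Novikov conjecture with coefficients, pass from separable algebras to all algebras.

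\begin{ddd}
We call $A$ \emph{tame} if $A\rtimes_{\max}G\to A\rtimes_rG$ and $\alpha_A$ are isomorphisms.
\end{ddd}

We use three known results.
\begin{enumerate}
\item[(F1)] An extension of $G$-$C^*$-algebras induces six-term exact sequences in $K^{\topo}_*(G;-)$ and in $K_*(-\rtimes_{\max}G)$, and $\alpha$ is a morphism between them \cite[Sec.~4]{CE01}.
\item[(F2)] Let $G$ act amenably, for example properly, on a second countable locally compact space $Z$. If there is a non-degenerate equivariant homomorphism from $C_0(Z)$ to the centre of the multiplier algebra of $A$, then $A$ is tame. This is Tu's theorem \cite{Tu99}, together with \cite{CEO03} and \cite{AD02}.
\item[(F3)] An exact group acts amenably on a compact metrizable space $Z_0$ \cite{HR00}, \cite{Oza00}. It then acts amenably on $\Prob(Z_0)$ with the weak-$*$ topology, and its Baum--Connes assembly map with arbitrary coefficients is injective \cite{Hig00}.
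\end{enumerate}

\begin{lem}\label{ext}
If $I$ is an invariant ideal of $A$ such that $I$ and $A/I$ are tame, then $A$ is tame.
\end{lem}

\begin{proof}
An element of the kernel of $A\rtimes_{\max}G\to A\rtimes_rG$ vanishes in $(A/I)\rtimes_{\max}G$. Hence it lies in $I\rtimes_{\max}G=I\rtimes_rG$, which injects into $A\rtimes_rG$. The map $\alpha_A$ is an isomorphism by (F1) and the five lemma.
\end{proof}

An \emph{intermediate crossed product} of $A$ is a factorization
\[
A\rtimes_{\max}G\to B\xrightarrow{\ \Lambda\ }A\rtimes_rG
\]
of the canonical map into two surjective $*$-homomorphisms. For an invariant ideal $I$ of $A$ we let $B_I$ be the image of $I\rtimes_{\max}G$ in $B$. The next lemma is a variant of the diagram chase in \cite{HLS02}.

\begin{lem}\label{chase}
We assume:
\begin{enumerate}
\item $G$ satisfies the rational strong Novikov conjecture with coefficients.
\item $A/I$ is tame.
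\end{enumerate}
If $z$ in $K_0(B_I)$ vanishes both in $K_0(B)$ and in $K_0(I\rtimes_rG)$, then $z$ is torsion.
\end{lem}

\begin{proof}
The algebra $B/B_I$ is an intermediate crossed product of $A/I$, so it equals $(A/I)\rtimes_{\max}G$. Since $z$ vanishes in $K_0(B)$, it is the boundary of a class in $K_1(B/B_I)$. By tameness this class is $\alpha_{A/I}(y)$ for some $y$. By (F1), $z$ is the image of $\alpha_I(\partial y)$ in $K_0(B_I)$. The reduced assembly map sends $\partial y$ to $\Lambda_*z=0$. Therefore $\partial y$ is torsion, and so is $z$.
\end{proof}

\section{The cone over the Rips complex}\label{s:cone}

In this section we assume Condition~\ref{alt} of Theorem~\ref{main}. From now on $Y:=\Sq(X)//G$, and $Y_{\le k}$ is the union of the levels $n\le k$.

For a rate $r$ and $g$ in $G$ we define a rate $g*r$ by
\[
(g*r)_n:=\sup\{d(gx',gx)\mid d(x',x)\le r_n\}\ .
\]
The entourages
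\[
E(F,r):=\{((n,x'),(n,x))\mid d(x',gx)\le r_n\text{ for some }g\in F\}
\]
for finite $F\subseteq G$ and rates $r$ are cofinal in the coarse structure of $Y$.

We fix a symmetric entourage $U\subseteq E(F_U,r^U)$ containing the diagonal, and set $W:=W_U$. Let $\cR$ be the smallest set of rates which contains $r^U$ and $(2^{-n})_n$ and is closed under sums and the operations $r\mapsto g*r$. It is countable. Every power $U^k$ is contained in $E(F_U^k,r)$ for some $r$ in $\cR$.

Choosing a vertex $q(j,\xi)$ in the support of $\xi$ gives a controlled map $q:W\to Y_U$ which is the identity on $Y$. We write $q(w)=(n(w),x(w))$ and call $n(w)$ the level of $w$. Every $T$ in $C(W)$ is the direct sum of its blocks $T_n$ on the levels.

\begin{construction}\label{data}
For $n$ in $\Z$ we choose
\begin{itemize}
\item numbers $0<\eta_n\le\sigma_n\le\epsilon_n$ with $\epsilon_n\to0$ as $n\to+\infty$,
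\item finite symmetric sets $F_n\ni e$ increasing to $G$,
\item open subsets $N_n\subseteq M_n$ of $X$, and a map $m_n:X\to\Prob(G)$,
\item finitely many continuous functions $\phi_{n,i}:X\to[0,1]$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item[(C1)] $d(gx,g'x)>3\sigma_n$ for $x\notin N_n$ and distinct $g,g'$ in $F_n$.
\item[(C2)] $M_n$ contains the closed $\eta_n$-neighbourhood of $F_nN_n$. The closed $\eta_n$-neighbourhood of $M_n$ has $\nu$-measure at most $\epsilon_n$.
\item[(C3)] $\|m_n(x')-gm_n(x)\|_1\le2\epsilon_n$ for $x,x'\in M_n\setminus N_n$ and $g\in F_n$ with $d(x',gx)\le\eta_n$.
\item[(C4)] $\sum_i\phi_{n,i}^2=1$, each $\supp(\phi_{n,i})$ has diameter at most $\sigma_n$, and
\[
\sum_i\ \sup_{d(x',x)\le\eta_n}|\phi_{n,i}(x')-\phi_{n,i}(x)|\le\epsilon_n\ .
\]
\item[(C5)] For every $r$ in $\cR$ we have $r_n\le\eta_n$ for all large $n$.
\end{enumerate}

We first arrange (C1)--(C4) for a given finite symmetric set $F\ni e$ and a given $\epsilon$. Apply Definition~\ref{amen} to $F^2$ and $\epsilon$ to get $Q$, $O$ and $m$, and extend $m$ arbitrarily over $Q$. Shrink $O$ so that $\nu(O)\le\epsilon$. Choose open sets $N\supseteq Q$ and $M$ with $F\bar N\subseteq M$ and $\bar M\subseteq O$. Since $\Fix(g^{-1}g')\subseteq N$ for distinct $g,g'$ in $F$, compactness of $X\setminus N$ gives $\sigma\le\epsilon$ satisfying (C1). Next choose the functions $\phi_i$. Then (C2)--(C4) hold for all sufficiently small $\eta$. For (C3), note that the triples $(x',x,g)$ in $(\bar M\setminus N)^2\times F$ with $\|m(x')-gm(x)\|_1\ge2\epsilon$ form a compact set on which $x'\ne gx$.

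We do this for $\epsilon=1/k$ and the $k$-th set of an exhaustion of $G$, for every $k\ge1$. On the level $n$ we use the data with index $k(n)$. Since $\cR$ is countable, (C5) holds if the non-decreasing function $k(n)$ tends to infinity slowly enough. If the action is free, we take $N_n=M_n=\emptyset$.
\end{construction}

Set $N:=\bigcup_n\{n\}\times N_n$ and $M:=\bigcup_n\{n\}\times M_n$. The collar mentioned in the introduction is $M\setminus N$. We consider four big families on $W$:
\begin{itemize}
\item $\cN$ consists of the sets $q^{-1}(Y_{\le k}\cup U^k[N])$ for $k$ in $\N$.
\item $\cF$ is generated by the subset $Y\setminus M$ of $W$.
\item $\cJ$ is generated by $\cN$ and $\cF$.
\item $\cI$ is generated by $\cN$ and the subset $Y$ of $W$.
\end{itemize}
If $T$ in $C(W)$ satisfies $\|T_n\|\to0$ as $n\to+\infty$, then $T\in C(\cN)$. We define
\[
B:=(C(W)/C(\cN))\otimes\bK(\ell^2(G))\ ,\qquad B_\cJ:=(C(\cJ)/C(\cN))\otimes\bK(\ell^2(G))\ .
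\]

Let $\cT$ be the $*$-algebra of $G\times G$-matrices of admissible operators with finitely many non-zero entries. It has dense image in $B$. We consider the supports of its elements as sets of pairs of points of $W\times G$. For $\omega=(w,g)$ we put
\[
n(\omega):=n(w)\ ,\qquad x(\omega):=g\,x(w)\ .
\]
The action $s(w,g):=(w,sg)$ gives unitary multipliers $u_s$ of $\cT$ and $B$, and $x(s\omega)=s\,x(\omega)$.

We call $T$ in $\cT$ \emph{local} if there is $r$ in $\cR$ such that $d(x(\omega'),x(\omega))\le r_{n(\omega)}$ on the support of $T$. The local operators form a $*$-algebra which is invariant under conjugation by the $u_s$. Let $A$ be the closure of its image in $B$. The local operators supported over members of $\cJ$ or $\cI$ are dense in invariant ideals $A_\cJ\subseteq A_\cI$ of $A$.

For $T$ in $\cT$ we define $\Phi(T)$ by
\[
\Phi(T)_n:=\sum_i\phi_{n,i}T_n\phi_{n,i}\ ,
\]
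where $\phi_{n,i}$ acts through the function $\omega\mapsto\phi_{n,i}(x(\omega))$. Thus $\Phi$ multiplies the matrix block at $(\omega',\omega)$ by $\kappa_n(x(\omega'),x(\omega))$, where
\[
\kappa_n(x',x):=\sum_i\phi_{n,i}(x')\phi_{n,i}(x)
\]
lies in $[0,1]$ and vanishes for $d(x',x)>\sigma_n$. The map $\Phi$ is a completely positive contraction which does not enlarge supports. So it induces such a map on $B$.

\begin{prop}\label{crossed}
The algebra $B$ is an intermediate crossed product of $A$, and $B_\cJ$ is the image of $A_\cJ\rtimes_{\max}G$. If $b$ in $B$ is positive and $\Phi(b)=0$, then $\Lambda(b)=0$.
\end{prop}

\begin{proof}
We have $\Phi(T)_n-T_n=\sum_i\phi_{n,i}[T_n,\phi_{n,i}]$. If $d(x(\omega'),x(\omega))\le\eta_n$ on the support of $T_n$, then Lemma~\ref{comm} and (C4) give
\begin{equation}\label{est}
\|\Phi(T)_n-T_n\|\le3\epsilon_n\|T_n\|\ .
\end{equation}
By (C5), $\Phi$ is therefore the identity on $A$.

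Let $T$ be any element of $\cT$. Since $q$ is controlled, there are a finite set $S\ni e$ and $r$ in $\cR$ such that every pair $(\omega',\omega)$ in the support of $T$ satisfies
\[
d(x(\omega'),s\,x(\omega))\le r_n
\]
for some $s$ in $S$, where $n=n(\omega)$. We call $s$ a label of the pair.

Deleting the columns of $T$ over a member of $\cN$ does not change its class in $B$. So we can assume that every non-zero column $\omega=(w,g)$ satisfies
\[
x(w)\notin N_n\ ,\qquad Sg\subseteq F_n\ ,\qquad r_n\le\eta_n\ ,\qquad \epsilon_n\le1/6\ .
\]
By (C1), a pair with label $s$ then has $d(x(\omega'),s'x(\omega))>2\sigma_n$ for all other $s'$ in $S$. In particular its label is unique.

Let $T_s$ be the matrix consisting of the blocks of $T$ with label $s$. We must show that it is bounded. The contraction $\Phi_s:=\Phi(\,\cdot\,u_s^{-1})u_s$ multiplies blocks by $\kappa_n(x(\omega'),s\,x(\omega))$, so it kills all blocks with a label different from $s$. For a finite submatrix $T'$ of $T$ we apply \eqref{est} to $T'_su_s^{-1}$ and get
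\[
\|T_s'\|\le\|\Phi_s(T'_s)\|+\tfrac12\|T_s'\|=\|\Phi_s(T')\|+\tfrac12\|T'_s\|\ .
\]
Hence $\|T_s\|\le2\|T\|$, and $T_s$ belongs to $\cT$.

We have $T=\sum_{s\in S}(T_su_s^{-1})u_s$, and each $T_su_s^{-1}$ is local. Thus $A\rtimes_{\max}G\to B$ is surjective. The decomposition does not enlarge supports in $W$, so the image of $A_\cJ\rtimes_{\max}G$ is $B_\cJ$.

If $a$ is local and $s\ne e$, we can take $T=au_s$ and $S=\{e,s\}$. All labels are then equal to $s$, so $\Phi(au_s)=0$ in $B$. Consequently $\Phi:B\to A$ is a conditional expectation with $\Phi(\sum_sa_su_s)=a_e$. The associated Hilbert $A$-module is $\ell^2(G,A)$, and left multiplication by $B$ extends the regular representation. This defines $\Lambda$. The composition of $\Lambda$ with the canonical expectation $A\rtimes_rG\to A$ is $\Phi$. Since the canonical expectation is faithful, the last assertion follows.
\end{proof}

\begin{prop}\label{tame}
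The $G$-$C^*$-algebra $A/A_\cJ$ is tame.
\end{prop}

\begin{proof}
By Lemma~\ref{ext} it suffices to treat $A/A_\cI$ and $A_\cI/A_\cJ$. In each case we construct a second countable, locally compact metric space $Z$ with an amenable action, and a map $\zeta:W\to Z$ with relatively compact image. We extend it to $W\times G$ by $\zeta(w,g):=g\zeta(w)$ and verify the following.
\begin{enumerate}
\item[($*$)] Let $T$ be a local operator representing an element of the algebra in question, and let $\epsilon>0$. After deleting the rows and columns of $T$ over a member of $\cI$ in the first case, or of $\cJ$ in the second, we have $d_Z(\zeta(\omega'),\zeta(\omega))\le\epsilon$ on the support of $T$.
\end{enumerate}
This suffices. Multiplication by $f\circ\zeta$ defines an equivariant homomorphism from $C_0(Z)$ to the multipliers of the algebra. It is non-degenerate, because $T$ involves only finitely many $g$. It is central by ($*$), Lemma~\ref{comm} and the uniform continuity of $f$. So (F2) applies.

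\emph{The algebra $A/A_\cI$.} Let $Z\subseteq\Prob(G)$ be the union of the simplices $\Prob(gF_U)$ for $g$ in $G$. It is a locally finite simplicial complex with a proper action. For each pair $(y',y)=((n,x'),(n,x))$ in $U$ choose $c(y',y)$ in $F_U$ with $d(x',c(y',y)x)\le r^U_n$. For $w=(j,\xi)$ we set
\[
\zeta(w):=\sum_{y\in\supp(\xi)}\xi(y)^2\,\delta_{c(q(w),y)}\ .
\]

Let $(\omega',\omega)$ be in the support of a local $T$, where $\omega=(w,g)$, $w=(j,\xi)$, and similarly for $\omega'$. For a vertex $y=(n,x)$ in the supports of both $\xi$ and $\xi'$ put
\[
h:=g\,c(q(w),y)\ ,\qquad h':=g'c(q(w'),y)\ .
\]
Then $hx$ is within $(g*r^U)_n$ of $x(\omega)$, and $h'x$ is within $(g'*r^U)_n$ of $x(\omega')$. As $T$ is local, $d(hx,h'x)\le r_n$ for some $r$ in $\cR$ depending only on $T$.

If $w$ lies outside a sufficiently large member of $\cN$, then $x\notin N_n$, both $h$ and $h'$ lie in $F_n$, and $r_n\le\sigma_n$. So $h=h'$ by (C1). Using \eqref{sph} we get
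\[
\|\zeta(\omega')-\zeta(\omega)\|_1\le\sum_y|\xi'(y)^2-\xi(y)^2|\le2\,d_P(\xi',\xi)\ .
\]
The right-hand side is at most $\epsilon$ once $j$ exceeds some $j_0$. The set $\{j\le j_0\}$ lies in a member of $\cI$. This proves ($*$).

\emph{The algebra $A_\cI/A_\cJ$.} In alternative (a) we have $M=\emptyset$, so this algebra is zero. In alternative (b) we take $Z:=\Prob(Z_0)$ from (F3) and fix a point $o$ in $Z_0$. The map $\Prob(G)\to Z$ given by $m\mapsto\sum_hm(h)\delta_{ho}$ is equivariant and uniformly continuous. Let $\zeta(w)$ be the image of $m_{n(w)}(x(w))$.

Let $T$ be local and supported over a member of $\cI$. After deleting a member of $\cN$, it is supported over a set $\{j\le j_0\}$. The intersection of this set with $q^{-1}(Y\setminus M)$ lies in a member of $\cF$. So, after deleting a member of $\cJ$, every pair $((w',g'),(w,g))$ in the support satisfies $x(w),x(w')\in M_n\setminus N_n$, and $n$ is as large as we please.

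By locality and (C5) we can then assume that $g'^{-1}g\in F_n$ and $d(x(w'),g'^{-1}g\,x(w))\le\eta_n$. Now (C3) gives
\[
\|g'm_n(x(w'))-g\,m_n(x(w))\|_1\le2\epsilon_n\ ,
\]
which proves ($*$).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

For $n$ in $\Z$ choose a Borel map $b_n:X\to X$ with finite image and $d(b_n(x),x)\le2^{-n}$ for all $x$. Set $\nu_n:=(b_n)_*\nu$. Let $p_n$ be the rank-one projection onto the unit vector
\[
v_n:=\sum_{x}\nu_n(\{x\})^{1/2}\,\delta_{(n,x,0)}
\]
in $\ell^2(Y\times\N)$. We set $p:=\bigoplus_np_n$ and write $p=p^{\ev}+p^{\odd}$ according to the parity of $n$. The following is proved in Section~\ref{s:proj}.

\begin{prop}\label{proj}
After replacing $\nu$ by its normalized restriction to a suitable set of positive measure, $p$ belongs to $C(Y_{U_0})$ for some entourage $U_0$. Moreover, the class $z:=[p^{\ev}]-[p^{\odd}]$ in $K_0(C(Y))$ satisfies $t_*z=-z$.
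\end{prop}

The new measure is still non-atomic and satisfies Condition~\ref{alt} of the theorem. These are the only properties of $\nu$ used below. For $U\supseteq U_0$ we apply Section~\ref{s:cone}, and let $\bar p$, $\bar p^{\ev}$, $\bar p^{\odd}$ be the images of the three projections in the corner of $B$ given by $e\in G$.

\begin{lem}\label{ghost}
The projections $\bar p^{\ev}$ and $\bar p^{\odd}$ belong to $B_\cJ$ and are annihilated by $\Lambda$. The class $\bar z:=[\bar p^{\ev}]-[\bar p^{\odd}]$ has infinite order in $K_0(B_\cJ)$.
\end{lem}

\begin{proof}
By (C2) and (C5) we have $\nu_n(M_n)\le\epsilon_n$ for large $n$. Hence the blocks of $p-1_{Y\setminus M}\,p\,1_{Y\setminus M}$ tend to zero in norm. So $\bar p$ lies in the ideal $B_\cJ$, and so do its two subprojections.

Estimating by the Hilbert--Schmidt norm, we get
\begin{align*}
\|\Phi(p)_n\|^2&\le\int\kappa_n^2\,d(\nu_n\times\nu_n)\\
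&\le(\nu\times\nu)\{(x',x)\mid d(x',x)\le\sigma_n+2^{1-n}\}\ .
\end{align*}
This tends to zero, since $\nu$ has no atoms. So $\Phi(\bar p)=0$, and $\Lambda(\bar p)=0$ by Proposition~\ref{crossed}.

It remains to determine the order of $\bar z$. We have $C(\cJ)=C(\cF)+C(\cN)$. A member of $\cF$ meets each level of $W$ in a bounded set. So the blocks $T_n$ of every $T$ in $C(\cF)$ are compact.

A member of $\cF$ and a member of $\cN$ are disjoint on all high levels. Indeed, a common point on a high level $n$ gives a pair in $U^k\subseteq E(F_U^k,r)$ with entries in $Y\setminus M$ and in $N$, where $k$ and $r\in\cR$ depend only on the two members. For large $n$ this contradicts (C2) and (C5). The ideal $C(\cF)\cap C(\cN)$ is the closed span of the products of elements of the two ideals. Its elements therefore satisfy $\|T_n\|\to0$.

Passing to blocks thus defines a homomorphism
\[
C(\cJ)/C(\cN)\cong C(\cF)/(C(\cF)\cap C(\cN))\to\prod_{n\ge0}\bK_n\Big/\bigoplus_{n\ge0}\bK_n\ ,
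\]
where $\bK_n$ denotes the compact operators on the $n$-th level. Taking ranks gives a homomorphism $K_0(B_\cJ)\to\prod_\N\Z/\bigoplus_\N\Z$. It sends $\bar z$ to the class of $((-1)^n)_n$, which has infinite order.
\end{proof}

\begin{prop}\label{squeeze}
No non-zero multiple of $z$ belongs to the image of $\mu_Y$.
\end{prop}

\begin{proof}
Suppose that $kz$ is in the image. By Lemma~\ref{crit}, $k([p^{\ev}]-[p^{\odd}])$ vanishes in $K_0(C(W_U))$ for some $U\supseteq U_0$. For this $U$, the class $k\bar z$ vanishes in $K_0(B)$. By Lemma~\ref{ghost} it also vanishes in $K_0(A_\cJ\rtimes_rG)$.

In both alternatives $G$ satisfies the rational strong Novikov conjecture with coefficients; in (b) this is part of (F3). By Propositions~\ref{crossed} and~\ref{tame}, Lemma~\ref{chase} applies with $I=A_\cJ$. So $k\bar z$ is torsion, and $k=0$ by Lemma~\ref{ghost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
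Let $Y_-$ be the big family $(Y_{\le n})_{n\in\N}$. By \cite[Prop.~4.3]{Bun25}, which is the motivic form of \cite[Thm.~D]{KSV25}, there is a fibre sequence
\[
\Sigma^{-1}\Yo(\cO^\infty(X)//G)\xrightarrow{\ \delta\ }\Yo(Y,Y_-)\xrightarrow{\ 1+t\ }\Yo(Y,Y_-)
\]
in $\CM$. Since $(1+t_*)z=0$, there is $u$ in $\pi_1K\cX(\cO^\infty(X)//G)$ such that $\delta(u)$ is the image of $z$ in $\pi_0K\cX(Y,Y_-)$.

Suppose that $ku$ is in the image of the assembly map. By naturality of $\mu$, the class $k\delta(u)$ is in the image of the assembly map for $\Yo(Y,Y_-)$. Each $Y_{\le n}$ is coarsely equivalent to a discrete space, so $\mu$ is an equivalence on $\Yo(Y_-)$ by \cite[Prop.~10.1]{BE20b}. A diagram chase in the long exact sequences of the pair $(Y,Y_-)$ now shows that $kz$ is in the image of $\mu_Y$. Hence $k=0$ by Proposition~\ref{squeeze}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classical}]
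Extend $\cO_GX$ to the left by a cylinder. By \cite[Rem.~1.5]{Bun25}, the resulting space has the motive $\Yo(\cO^\infty(X)//G)$. We recall the reason. Let $g_X$ be the Riemannian metric of $X$. The coarse structure of $\cO^\infty(X)$ is the filtered union of those given by the metrics $d\rho^2+h(\rho)^2g_X$ for $\rho\ge1$, with $h$ concave, $1$-Lipschitz and unbounded, and $h(1)=1$. The identity map from the Euclidean cone to such a cone has the equivariant coarse homotopy inverse $(\rho,x)\mapsto(h(\rho),x)$. Now apply $u$-continuity.

The cylinder is flasque and meets $\cO_GX$ in a bounded set. We get a fibre sequence
\[
\Yo(*)\to\Yo(\cO_GX)\to\Yo(\cO^\infty(X)//G)\ .
\]
Its first map vanishes, since it factors through a ray. Hence
\[
\Yo(\cO^\infty(X)//G)\simeq\Yo(\cO_GX)\oplus\Sigma\Yo(*)\ .
\]
By Theorem~\ref{main}, $\mu_{\cO_GX}$ is not surjective onto $\pi_1K\cX(\cO_GX)$. The warped cone has bounded geometry \cite[Prop.~1.10]{Roe05} and is coarsely equivalent to a connected graph of bounded degree. So Lemma~\ref{compare} applies.
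\end{proof}

\begin{rem}\label{contains}
The theorem in \cite{Bun25} is stated for a bounded uniform bornological coarse space $X$ with the maximal coarse structure. Its assumptions make the uniform structure totally bounded and pseudometrizable. So the Hausdorff completion $\bar X$ is compact and metrizable.

The map $\cO^\infty(X)//G\to\cO^\infty(\bar X)//G$ is a coarse equivalence. An inverse approximates points on the level $n$ to within $2^{-n}$. A uniformly free action on $X$ extends to a free action on $\bar X$. The image measure is invariant and strongly ergodic, and it has no atoms because $G$ is infinite and acts freely. Groups of finite asymptotic dimension are exact \cite{HR00}. Hence Theorem~\ref{main} applies to $\bar X$.
\end{rem}

\section{The Dru\c{t}u--Nowak projection}\label{s:proj}

Let $G_0$ be the subgroup in Assumption~\ref{meas} of Theorem~\ref{main}. The next lemma is essentially the existence of domains of Markov expansion due to Li--Vigolo--Zhang \cite{LVZ23a}, \cite{LVZ23b}. We include a proof of the form we need.

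\begin{lem}\label{poincare}
There are a Borel set $\Omega$ with $\nu(\Omega)>0$, a finite subset $F$ of $G_0$, a number $\lambda>0$ and a measure $\beta$ on $\Omega\times\Omega$ with the following properties.
\begin{enumerate}
\item $\beta$ is carried by the graphs of the elements of $F$, and both its marginals are at most $|F|\nu$.
\item For all $f$ in $L^2(\Omega,\nu)$ of mean zero,
\[
\cE(f):=\int|f(x')-f(x)|^2\,d\beta\ \ge\ \lambda\|f\|^2\ .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $g$ in $G_0$ let $\nu_g$ be the infimum of the measures $\nu$ and $D\mapsto\nu(gD)$. It is equivalent to $\nu$. For a finite subset $F$ of $G_0$, let $\beta_F$ be the sum over $g\in F$ of the images of $\nu_g$ under $x\mapsto(gx,x)$. Its marginals are at most $|F|\nu$. For a Borel set $D$, let $\partial D$ be the set of pairs with exactly one entry in $D$.

By strong ergodicity there are $F$ and $c>0$ such that
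\begin{equation}\label{middle}
\beta_F(\partial D)>c\qquad\text{whenever } 1/4\le\nu(D)\le3/4\ .
\end{equation}
The conditions $\nu(D)\le1/4$ and $\beta_F(\partial D)\le c\,\nu(D)$ are preserved under countable increasing unions. So there is a set $D_0$ satisfying them which is maximal up to null sets. Put $\Omega:=X\setminus D_0$, and let $\beta$ be the restriction of $\beta_F$ to $\Omega\times\Omega$.

We claim that $\beta(\partial D)\ge c\,\nu(D)$ for all $D\subseteq\Omega$ with $\nu(D)\le\nu(\Omega)/2$. Otherwise $\nu(D)>0$ and
\[
\beta_F(\partial(D_0\cup D))\le\beta_F(\partial D_0)+\beta(\partial D)\le c\,\nu(D_0\cup D)\le c\ .
\]
Since $\nu(D_0\cup D)\le5/8$, the inequality \eqref{middle} forces $\nu(D_0\cup D)<1/4$. This contradicts maximality.

The rest is Cheeger's argument. If $f\ge0$ and $\nu\{f>0\}\le\nu(\Omega)/2$, we apply the claim to the superlevel sets of $f^2$ and get
\[
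c\|f\|^2\le\int|f(x')^2-f(x)^2|\,d\beta\le2|F|^{1/2}\|f\|\,\cE(f)^{1/2}\ .
\]
For real $f$ of mean zero, apply this to the positive and negative parts of $f$ minus a median. This gives the assertion with $\lambda=c^2/(4|F|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proj}]
We replace $\nu$ by its normalized restriction to $\Omega$ and rescale $\beta$ by the same factor. The form $\cE$ defines a positive operator $\Delta$ on $L^2(X,\nu)$. Its kernel consists of the constants, and its spectrum lies in $\{0\}\cup[\lambda,4|F|]$.

Let $L_n$ be the finite set of points $(n,x,0)$ with $\nu_n(\{x\})>0$. Define an isometry $\iota_n:\ell^2(L_n)\to L^2(X,\nu)$ by sending $\delta_{(n,x,0)}$ to the normalized characteristic function of $b_n^{-1}(x)$. Then $\iota_nv_n=1$. Hence $\Delta_n:=\iota_n^*\Delta\iota_n$ has kernel $\mathbb{C}v_n$ and spectrum in $\{0\}\cup[\lambda,4|F|]$.

An off-diagonal entry of $\Delta_n$ at $(x',x)$ vanishes unless $b_n^{-1}(x')$ meets $g\,b_n^{-1}(x)$ for some $g$ in $F\cup F^{-1}$. So $\bigoplus_n\Delta_n$ is supported in an entourage $U_0$ of $Y$. It therefore belongs to the unital $C^*$-algebra $1_LC(Y_{U_0})1_L$, where $L:=\bigcup_nL_n$. Its spectral projection for the isolated point $0$ is $p$. Thus $p$, $p^{\ev}$ and $p^{\odd}$ belong to $C(Y_{U_0})$.

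The shifted projection $tpt^{-1}$ has, on the level $n$, the range spanned by the shifted copy of $v_{n-1}$. Let $V$ be the operator given on the level $n$ by $\iota_n^*\iota_{n-1}$, with $L_{n-1}$ moved to that level. Its entries vanish for $d(x',x)>3\cdot2^{-n}$, so it is admissible. It sends the copy of $v_{n-1}$ to $v_n$. Hence $Vtp^{\ev}t^{-1}$ is a partial isometry in $C(Y)$ from $tp^{\ev}t^{-1}$ to $p^{\odd}$. The same holds with the parities exchanged, and so $t_*z=-z$.
\end{proof}

\begin{thebibliography}{dLVW23}

\bibitem[AD02]{AD02} C.~Anantharaman-Delaroche. Amenability and exactness for dynamical systems and their $C^*$-algebras. \emph{Trans. Amer. Math. Soc.} 354 (2002).

\bibitem[AF26]{AF26} V.~Alekseev and M.~Finn-Sell. Controlled analytic properties and the Baum--Connes conjecture. arXiv:2611.36244.

\bibitem[BCL20]{BCL20} B.~M. Braga, Y.~C. Chung and K.~Li. Coarse Baum--Connes conjecture and rigidity for Roe algebras. \emph{J. Funct. Anal.} 279 (2020).

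\bibitem[BE20a]{BE20a} U.~Bunke and A.~Engel. \emph{Homotopy theory with bornological coarse spaces}. Lecture Notes in Math. 2269, Springer, 2020.

\bibitem[BE20b]{BE20b} U.~Bunke and A.~Engel. Coarse assembly maps. \emph{J. Noncommut. Geom.} 14 (2020).

\bibitem[BG08]{BG08} J.~Bourgain and A.~Gamburd. On the spectral gap for finitely-generated subgroups of $SU(2)$. \emph{Invent. Math.} 171 (2008).

\bibitem[Bun25]{Bun25} U.~Bunke. Coarse cone quotients. arXiv:2507.01412.

\bibitem[CE01]{CE01} J.~Chabert and S.~Echterhoff. Permanence properties of the Baum--Connes conjecture. \emph{Doc. Math.} 6 (2001).

\bibitem[CEO03]{CEO03} J.~Chabert, S.~Echterhoff and H.~Oyono-Oyono. Shapiro's lemma for topological $K$-theory of groups. \emph{Comment. Math. Helv.} 78 (2003).

\bibitem[dLVW23]{dLVW23} T.~de Laat, F.~Vigolo and J.~Winkel. Dynamical propagation and Roe algebras of warped spaces. arXiv:2308.07006.

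\bibitem[DN19]{DN19} C.~Dru\c{t}u and P.~W. Nowak. Kazhdan projections, random walks and ergodic theorems. \emph{J. Reine Angew. Math.} 754 (2019).

\bibitem[FW14]{FW14} M.~Finn-Sell and N.~Wright. Spaces of graphs, boundary groupoids and the coarse Baum--Connes conjecture. \emph{Adv. Math.} 259 (2014).

\bibitem[GHW05]{GHW05} E.~Guentner, N.~Higson and S.~Weinberger. The Novikov conjecture for linear groups. \emph{Publ. Math. IH\'ES} 101 (2005).

\bibitem[Hig00]{Hig00} N.~Higson. Bivariant $K$-theory and the Novikov conjecture. \emph{Geom. Funct. Anal.} 10 (2000).

\bibitem[HLS02]{HLS02} N.~Higson, V.~Lafforgue and G.~Skandalis. Counterexamples to the Baum--Connes conjecture. \emph{Geom. Funct. Anal.} 12 (2002).

\bibitem[HR00]{HR00} N.~Higson and J.~Roe. Amenable group actions and the Novikov conjecture. \emph{J. Reine Angew. Math.} 519 (2000).

\bibitem[KSV25]{KSV25} C.~Kitsios, T.~Schick and F.~Vigolo. Coarse Baum--Connes and warped cones: failure of surjectivity in odd degree. arXiv:2504.21811.

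\bibitem[LVZ23a]{LVZ23a} K.~Li, F.~Vigolo and J.~Zhang. Asymptotic expansion in measure and strong ergodicity. \emph{J. Topol. Anal.} 15 (2023).

\bibitem[LVZ23b]{LVZ23b} K.~Li, F.~Vigolo and J.~Zhang. A Markovian and Roe-algebraic approach to asymptotic expansion in measure. \emph{Banach J. Math. Anal.} 17 (2023).

\bibitem[OAI26]{OAI26} OpenAI. A torsion-free counterexample to reduced Baum--Connes injectivity. Preprint, September 2026.

\bibitem[Osa20]{Osa20} D.~Osajda. Small cancellation labellings of some infinite graphs and applications. \emph{Acta Math.} 225 (2020).

\bibitem[Oza00]{Oza00} N.~Ozawa. Amenable actions and exactness for discrete groups. \emph{C. R. Acad. Sci. Paris} 330 (2000).

\bibitem[Roe05]{Roe05} J.~Roe. Warped cones and property A. \emph{Geom. Topol.} 9 (2005).

\bibitem[Saw17]{Saw17} D.~Sawicki. Warped cones violating the coarse Baum--Connes conjecture. Preprint, 2017.

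\bibitem[ST16]{ST16} B.~Seward and R.~D. Tucker-Drob. Borel structurability on the 2-shift of countable groups. \emph{Ann. Pure Appl. Logic} 167 (2016).

\bibitem[STY02]{STY02} G.~Skandalis, J.-L. Tu and G.~Yu. The coarse Baum--Connes conjecture and groupoids. \emph{Topology} 41 (2002).

\bibitem[SW21]{SW21} D.~Sawicki and J.~Wu. Straightening warped cones. \emph{J. Topol. Anal.} 13 (2021).

\bibitem[Tu99]{Tu99} J.-L. Tu. La conjecture de Baum--Connes pour les feuilletages moyennables. \emph{$K$-Theory} 17 (1999).

\bibitem[Win21]{Win21} J.~Winkel. Geometric property (T) for non-discrete spaces. \emph{J. Funct. Anal.} 281 (2021).

\bibitem[Yu97]{Yu97} G.~Yu. Localization algebras and the coarse Baum--Connes conjecture. \emph{$K$-Theory} 11 (1997).

\end{thebibliography}

\end{document}
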